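\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\graph}{\operatorname{G}}
\newcommand{\Z}{\mathbb Z}

\title{Complexes with large diameter by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Criado and Newman determined the maximum diameter $H_s(n,d)$ of a $(d-1)$-dimensional simplicial complex on $n$ vertices up to a factor $O(d^2)$. We prove their theorem, with a lower bound four times as large, by one short induction. The same induction gives their theorem on pseudomanifolds. We also give an independent one-page construction which attains the optimal leading constant for $H_s(n,d)$.
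\end{abstract}

\section{Introduction}

Let $C$ be a pure $(d-1)$-dimensional simplicial complex. Its faces with $d$ vertices are \emph{facets} and those with $d-1$ vertices are \emph{ridges}. Joining two facets whenever they share a ridge gives the \emph{dual graph} $\graph(C)$. If this graph is connected then $C$ is \emph{strongly connected}, and the \emph{diameter} of $C$ means that of $\graph(C)$.

Interest in this quantity comes from the Hirsch conjecture for polytopes and its polynomial version. In that context Santos \cite{Santos} asked for the maximum diameter $H_s(n,d)$ of a strongly connected $(d-1)$-dimensional complex on $n$ vertices.\footnote{We allow fewer than $n$ vertices. This does not change the maximum: one can add a vertex without decreasing the diameter by coning it over a ridge or, for the pseudomanifolds considered below, by stellarly subdividing a facet.} Criado and Santos \cite{CS} showed that $H_s(n,d)$ has order $n^{d-1}$, with upper and lower bounds differing by a factor exponential in $d$. Criado and Newman made that factor quadratic.

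\begin{theorem}[Theorem 1.2 of \cite{CN}]\label{thm:CN}
For fixed $d\ge3$ and $n\to\infty$,
\[
\frac{1-o(1)}{4ed^2}\le \frac{H_s(n,d)\,d!}{n^{d-1}}\le\frac d{d-1}.
\]
\end{theorem}

The upper bound has since turned out to be asymptotically sharp. Bohman and Newman \cite{BN} proved this by the differential equations method. As explained in \cite{GPRS}, it also follows from a coloring theorem of D\k{e}bski, Lonc and Rz\k{a}\.zewski \cite{DLR} and from a hypergraph matching theorem of Gould and Kelly \cite{GK}. The exact value was found for $d=3$ by Parczyk, Rathke and Szab\'o \cite{PRS}, and for every $d$ and large $n$ by Glock, Parczyk, Rathke and Szab\'o \cite{GPRS}, using iterative absorption. Our aim is therefore a simpler proof of Theorem~\ref{thm:CN}, not a new bound. We obtain it in the following slightly stronger form.

\begin{theorem}\label{thm:main}
For fixed $d\ge3$ and $n\to\infty$,
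\[
\frac{1-O(1/n)}{ed^2}\le \frac{H_s(n,d)\,d!}{n^{d-1}}\le\frac d{d-1}.
\]
\end{theorem}

As in \cite{CN}, we color the vertices of a long strip of simplices and identify vertices of equal color. The coloring in \cite{CN} is the product of two random colorings. The first is analyzed with the ergodic theorem for Markov chains and the second with the Lov\'asz Local Lemma, after which the number of colors in the first is sent to infinity. We replace all of this by one count, Proposition~\ref{prop:count}, whose only outside ingredient is the inequality $(1-1/d)^{d-1}\ge 1/e$.

A pure complex is a \emph{pseudomanifold} if each ridge lies in exactly two facets. Let $H_{pm}(n,d)$ be the analogue of $H_s(n,d)$ for strongly connected pseudomanifolds. The same count gives Theorem 1.3 of \cite{CN}, again with the lower bound multiplied by four. (The sharp constant is found in \cite{BN}.)

\begin{theorem}\label{thm:pm}
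For fixed $d\ge3$ and $n\to\infty$,
\[
\frac{1-O(1/n)}{ed^4}\le \frac{H_{pm}(n,d)\,d!}{n^{d-1}}\le\frac 6{d+1}.
\]
\end{theorem}

Finally, even the sharp asymptotics of $H_s(n,d)$ have an elementary proof. In Section~\ref{sec:sharp}, which is not needed for the two theorems above, we write down a coloring by a formula and verify it with the Chinese remainder theorem. We know of no earlier explicit construction with the optimal constant for general $d$.

\begin{theorem}\label{thm:sharp}
For fixed $d\ge3$ and $n\to\infty$,
\[
\frac{H_s(n,d)\,d!}{n^{d-1}}=\bigl(1-O(n^{-1/d})\bigr)\frac d{d-1}.
\]
\end{theorem}

Throughout, $d\ge3$ is fixed, implicit constants depend only on $d$, and $[n]=\{1,\dots,n\}$.

\section{Proof of main result}

We show that the number of admissible colorings grows by a factor close to $n$ each time the strip gains a vertex. This way of proving existence is due to Rosenfeld \cite{Ros} and was developed in general by Wanless and Wood \cite{WW}. The closest earlier estimate is a bound on harmonious colorings of hypergraphs of bounded degree, proved by entropy compression in \cite{BCGR} and by the Local Cut Lemma in \cite{Cz}. Applied to the ridges of the strip, it gives a constant of order $d^{-3}$, which is too small for Theorem~\ref{thm:CN} when $d$ is large. We gain a factor of order $d$ by coloring from left to right, so that a new vertex completes only one facet.

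The strip and the quotient are those of \cite{CN}.

\begin{definition}
The \emph{straight corridor} $SC(N,w)$ is the complex on $[N]$ whose facets are the \emph{windows}, that is, the sets of $w$ consecutive integers in $[N]$.

Given a coloring $f$ of the vertices of a pure complex $C$, the \emph{pattern} of a face $\sigma$ is the set $f(\sigma)$. The patterns form a complex $C/f$. We call $f$ \emph{harmonious} if it is injective on every facet and distinct ridges have distinct patterns.
\end{definition}

\begin{lemma}\label{lem:quotient}
If $f$ is harmonious then $\graph(C/f)\cong\graph(C)$, and $C/f$ is a pseudomanifold whenever $C$ is.
\end{lemma}

\begin{proof}
For a facet $F$, the ridges of $f(F)$ are the patterns of the ridges of $F$. Hence a ridge $\rho$ of $C$ satisfies $f(\rho)\subset f(F)$ if and only if $\rho\subset F$. In particular $f(F)$ determines $F$. So $f$ induces bijections on ridges and on facets, and preserves incidence in both directions.
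\end{proof}

The dual graph of $SC(N,d)$ is a path of length $N-d$, so we want a harmonious coloring of it with $N$ large. We work with windows of any size $w\ge d$: the main result uses $w=d$, and pseudomanifolds will use $w=d+1$. Call a coloring $f\colon[N]\to[n]$ \emph{good} if
\begin{enumerate}
\item[(i)] $f(u)\ne f(v)$ whenever $0<|u-v|<2w$, and
\item[(ii)] no two disjoint windows have $d-1$ or more colors in common.
\end{enumerate}
A good coloring is injective on windows, and it gives distinct patterns to distinct $(d-1)$-element faces of $SC(N,w)$. Indeed, choose a window containing each of the two faces. If the windows meet then $f$ is injective on their union by (i), and otherwise (ii) applies.

\begin{proposition}\label{prop:count}
Let $K=\binom w{d-1}^2(d-1)!$. A good coloring $[N]\to[n]$ exists whenever
\[
1\le N\le\Bigl(1-\frac{2w^2}n\Bigr)\frac{n^{d-1}}{ewK}.
\]
\end{proposition}

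\begin{proof}
Let $a_j$ be the number of good colorings of $[j]$, with $a_0=1$, and let $\beta=(1-1/w)n$. We prove by induction that $a_j\ge\beta a_{j-1}$ for $1\le j\le N$. This gives $a_N>0$.

At least $(n-2w)a_{j-1}$ colorings of $[j]$ satisfy (i) and are good on $[j-1]$. If one of them fails (ii), then $j\ge2w$ and the last window shares $d-1$ colors with a window inside $[j-w]$. Such a coloring is determined by
\begin{itemize}
\item its restriction to $[j-w]$, which is good ($a_{j-w}$ choices);
\item the earlier window (at most $N$ choices);
\item $d-1$ vertices in each of the two windows, and a bijection between them matching equal colors ($K$ choices);
\item the colors of the other vertices of the last window (at most $n^{w-d+1}$ choices).
\end{itemize}
By induction, $a_{j-1}\ge\beta^{w-1}a_{j-w}\ge n^{w-1}a_{j-w}/e$. So the number of failures is at most
\[
NKn^{w-d+1}a_{j-w}\le \frac{eNK}{n^{d-2}}\,a_{j-1}\le\Bigl(\frac nw-2w\Bigr)a_{j-1}.
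\]
The last bound also holds when $j<2w$, since then there are no failures and the hypothesis forces $n>2w^2$. Subtracting it from $(n-2w)a_{j-1}$ gives $a_j\ge\beta a_{j-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $w=d$, so that $wK=d^2\,d!$. For large $n$, Proposition~\ref{prop:count} gives a harmonious coloring $f$ of $SC(N,d)$ with at most $n$ colors, where
\[
N=\Bigl\lfloor\Bigl(1-\frac{2d^2}n\Bigr)\frac{n^{d-1}}{ed^2\,d!}\Bigr\rfloor .
\]
By Lemma~\ref{lem:quotient}, $SC(N,d)/f$ has diameter $N-d$. This is the lower bound.

The upper bound is the usual count from \cite{Santos}. On a shortest path $F_0,\dots,F_D$ in a dual graph, only consecutive facets share a ridge. So each $F_i$ has at least $d-1$ ridges that lie in no earlier facet of the path, and $(d-1)D\le\binom n{d-1}\le d\,n^{d-1}/d!$.
\end{proof}

\section{Pseudomanifold case}

The upper bound is obtained as in \cite{CN}. We include the standard argument for regular graphs on which it rests.

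\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:pm}]
Suppose a pseudomanifold on $n$ vertices has $M$ facets and diameter $D$. Counting incidences of ridges and facets gives $dM\le2\binom n{d-1}$, so $M\le 2n^{d-1}/d!$. Take every third facet on a shortest path of length $D$, starting with the first. These facets number at least $D/3$, and their closed neighborhoods in the $d$-regular dual graph are disjoint. Thus $(d+1)D/3\le M$, and the bound follows.
\end{proof}

For the lower bound we use the same complex as \cite{CN}: the boundary $\partial SC(N,d+1)$, whose facets are the $d$-sets lying in exactly one window of size $d+1$. For $N=d+1$ it is the boundary of a simplex, and increasing $N$ by one stellarly subdivides a facet. It is therefore a simplicial sphere, and in particular a strongly connected pseudomanifold. Its diameter is bounded in \cite{CN} by a potential function and a case analysis. For our purposes the sum of the vertices is a good enough potential.

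\begin{lemma}\label{lem:sphere}
The complex $\partial SC(N,d+1)$ has diameter at least $d(N-d)/(d+2)$.
\end{lemma}

\begin{proof}
Let $\rho\cup\{u\}$ and $\rho\cup\{v\}$ be adjacent facets. Each lies in a window, so $u$ and $v$ lie between $\max\rho-d$ and $\min\rho+d$. Since $\max\rho-\min\rho\ge d-2$, we get $|u-v|\le d+2$. Thus a step in the dual graph changes the sum of the vertices by at most $d+2$. The sums of the facets $\{1,\dots,d\}$ and $\{N-d+1,\dots,N\}$ differ by $d(N-d)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:pm}]
Take $w=d+1$, so that $wK=d(d+1)^3d!/4$, and take the largest $N$ allowed by Proposition~\ref{prop:count}. A good coloring of $[N]$ is harmonious on $\partial SC(N,d+1)$. By Lemmas~\ref{lem:quotient} and~\ref{lem:sphere},
\[
H_{pm}(n,d)\ge\frac{d(N-d)}{d+2}=\bigl(1-O(1/n)\bigr)\frac{4}{e(d+1)^3(d+2)}\cdot\frac{n^{d-1}}{d!}.
\]
It remains to note that $(d+1)^3(d+2)\le(4/3)^3(5/3)\,d^4<4d^4$.
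\end{proof}

\section{The optimal constant}\label{sec:sharp}

Write $k=d-1$. We regard a coloring of a corridor $SC(N,d)$ as a word whose letters are colors, so a ridge of a word is a set of $k$ out of $d$ consecutive positions. We build a family of long words in which every ridge can be located from its pattern, and then concatenate them.

Using cyclically repeating labels together with an arithmetic counter goes back to \cite{CS}, where the counter is a linear recurrence. Our counter interleaves sequences of coprime periods, a standard device (see, for instance, \cite[Section 3]{TV}). The blocks below form the Graham--Sloane code \cite{GS}. The arrays distinguish the $k$ ways in which a set of labels can occur on a ridge, in the spirit of Wilson's method \cite{Wilson} for lowering the index of a design.

Fix an integer $q\ge d$ and a positive multiple $m$ of $d!$. There are three ingredients.
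\begin{itemize}
\item \emph{Blocks.} Sort the $d$-subsets of $[q]$ by their sum modulo $q$, and let $\mathcal B$ be a largest class. A block $B\in\mathcal B$ is determined by any $k$ of its elements, and $\frac1q\binom qd\le|\mathcal B|\le q^k$.

\item \emph{Arrays.} Consider $d\times d$ arrays over $\Z_k$ with the diagonal left empty, so that each row and column has $k$ entries. Let $\mathcal X$ consist of those in which every column sums to $0$ and the $(1,2)$ entry is $0$. Then $|\mathcal X|=k^{d(k-1)-1}=k^{k^2-2}$. For $X\in\mathcal X$, let $X+t$ be the result of adding $t$ to every entry. Its columns still sum to $0$.

\item \emph{Moduli.} Put $m_j=m+1+j\cdot d!$ for $j\in[d]$. No prime $p\le d$ divides any $m_j$, and no prime $p>d$ divides a nonzero difference $m_j-m_i$. So $k,m_1,\dots,m_d$ are pairwise coprime.
\end{itemize}
For $B=\{b_1<\dots<b_d\}\in\mathcal B$ and $X\in\mathcal X$, the word $W(B,X)$ consists of \emph{rounds} $t=0,1,\dots,km^k-1$ of $d$ letters each. The letter of \emph{index} $j\in[d]$ in round $t$ is
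\[
\bigl(\,b_j,\ \text{row $j$ of }X+t,\ \ t\bmod m_j\,\bigr)\ \in\ [q]\times\Z_k^k\times\{0,\dots,m_d-1\}.
\]
Any $d$ consecutive letters have different first coordinates.

\begin{lemma}\label{lem:decode}
The pattern of a ridge of $W(B,X)$ determines $B$, $X$ and the ridge.
\end{lemma}

\begin{proof}
The first coordinates determine $B$. Hence they determine the index of each letter and the one missing index $i$.

Suppose the ridge starts in round $t$. Then for some $r$ with $0\le r<k$, its $r$ letters of smallest index are in round $t+1$ and the rest are in round $t$. Each of its $k$ letters carries a row with an entry in column $i$. Since column $i$ of $X+t$ sums to $0$, these entries sum to $r$ in $\Z_k$. So we know $r$.

In the $r$ letters from round $t+1$, subtract $1$ from each row entry and from the third coordinate. We now know row $j$ of $X+t$, and $t\bmod m_j$, for every $j\ne i$. The zero column sums supply row $i$. The $(1,2)$ entry of $X+t$ then gives $t\bmod k$, and hence $X$. By the Chinese remainder theorem we know $t$ modulo $k\prod_{j\ne i}m_j>km^k$, so we know $t$. Finally, $t$, $r$ and $i$ locate the ridge.
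\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Concatenate all the words $W(B,X)$, separating consecutive words by $2d$ \emph{fresh} letters, each of which is used only once. Let $N$ be the total length. We claim that this coloring of $SC(N,d)$ is harmonious.

Windows and ridges with no fresh letter lie inside a single word, and have been dealt with above. Now consider a fresh letter at position $p$. Every window or ridge whose pattern contains it lies in the interval $[p-k,p+k]$. This interval meets at most one word $W(B,X)$, in at most $k$ consecutive positions, so all its letters are different. The claim follows.

At most $qk^km_d+2d|\mathcal B||\mathcal X|$ colors are used. For large $n$, take $q=\lfloor n^{1/d}\rfloor$ and let $m$ be the largest multiple of $d!$ for which this quantity is at most $n$. Then $qk^km=n-O(q^k)=(1-O(1/q))\,n$, and
\[
N\ge\frac1q\binom qd\cdot k^{k^2-2}\cdot dkm^k
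=\bigl(1-O(1/q)\bigr)\frac dk\cdot\frac{(qk^km)^k}{d!}
=\bigl(1-O(n^{-1/d})\bigr)\frac d{d-1}\cdot\frac{n^{d-1}}{d!}.
\]
Lemma~\ref{lem:quotient} gives $H_s(n,d)\ge N-d$, and the matching upper bound is in Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} T. Bohman and A. Newman, \emph{Complexes of nearly maximum diameter}, arXiv:2204.11932 (2022).

\bibitem{BCGR} B. Bosek, S. Czerwi\'nski, J. Grytczuk and P. Rz\k{a}\.zewski, \emph{Harmonious coloring of uniform hypergraphs}, Appl. Anal. Discrete Math. \textbf{10} (2016), 73--87.

\bibitem{CN} F. Criado and A. Newman, \emph{Randomized construction of complexes with large diameter}, Discrete Comput. Geom. \textbf{66} (2021); arXiv:1905.13524.

\bibitem{CS} F. Criado and F. Santos, \emph{The maximum diameter of pure simplicial complexes and pseudo-manifolds}, Discrete Comput. Geom. \textbf{58} (2017); arXiv:1603.06238.

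\bibitem{Cz} S. Czerwi\'nski, \emph{On harmonious coloring of hypergraphs}, Discrete Math. Theor. Comput. Sci. \textbf{26}:2 (2024), \#6.

\bibitem{DLR} M. D\k{e}bski, Z. Lonc and P. Rz\k{a}\.zewski, \emph{Harmonious and achromatic colorings of fragmentable hypergraphs}, European J. Combin. \textbf{66} (2017), 60--80.

\bibitem{GPRS} S. Glock, O. Parczyk, S. Rathke and T. Szab\'o, \emph{The maximum diameter of $d$-dimensional simplicial complexes}, arXiv:2602.20890 (2026).

\bibitem{GK} S. Gould and T. Kelly, \emph{Advancing the R\"odl nibble: new bounds on matchings and the chromatic index of hypergraphs}, preprint (2025).

\bibitem{GS} R. L. Graham and N. J. A. Sloane, \emph{Lower bounds for constant weight codes}, IEEE Trans. Inform. Theory \textbf{26} (1980), 37--43.

\bibitem{PRS} O. Parczyk, S. Rathke and T. Szab\'o, \emph{The maximum diameter of $2$-dimensional simplicial complexes}, preprint (2025).

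\bibitem{Ros} M. Rosenfeld, \emph{Another approach to non-repetitive colorings of graphs of bounded degree}, Electron. J. Combin. \textbf{27}(3) (2020), P3.43.

\bibitem{Santos} F. Santos, \emph{Recent progress on the combinatorial diameter of polytopes and simplicial complexes}, TOP \textbf{21} (2013), 426--460.

\bibitem{TV} H. Ta and V. K. Vu, \emph{Near-optimal covering sequences}, arXiv:2606.29236 (2026).

\bibitem{WW} I. M. Wanless and D. R. Wood, \emph{A general framework for hypergraph coloring}, SIAM J. Discrete Math. \textbf{36} (2022), 1663--1677.

\bibitem{Wilson} R. M. Wilson, \emph{Constructions and uses of pairwise balanced designs}, Math. Centre Tracts \textbf{55} (1974), 18--41.

\end{thebibliography}

\end{document}
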